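\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathbf{P}}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\BTW}{\mathrm{BTW}}
\newcommand{\NBTW}{\mathrm{NBTW}}
\newcommand{\SO}{2t\text{-}\mathrm{SO}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cov}{cov}

\title{A Short Proof of the $\NP$-Hardness of Approximating\\
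Ordering Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austrin, Manokaran, and Wenner proved that it is $\NP$-hard to approximate
\textsc{Maximum Acyclic Subgraph} within $14/15+\eps$, \textsc{Maximum
Betweenness} within $1/2+\eps$, \textsc{Maximum Non-Betweenness} within
$2/3+\eps$, and ordering problems of width $m$ within
$1/\lfloor m/2\rfloor!+\eps$. We give a short proof of all four results, with
the same completeness and soundness.

Once one string of the long-code test is fixed, the analysis reduces to the
covariance of two threshold events, which Parseval's identity controls. The
proof uses no invariance principle and no influences. The only theorem it
quotes is the hardness of \textsc{Label Cover}.
\end{abstract}

\tableofcontents

\section{Introduction}

In an \emph{Ordering Constraint Satisfaction Problem} (OCSP), a set of
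variables is to be arranged on a line. Each constraint looks at a few variables
and accepts some of their relative orders. The \emph{value} of an instance is
the largest fraction of the constraints that one arrangement satisfies. In
\textsc{Maximum Acyclic Subgraph} (\textsc{MAS}), a constraint asks for one
variable to precede another. In \textsc{Maximum Betweenness} (\textsc{Max
BTW}), it asks for one variable to lie between two others, and in
\textsc{Maximum Non-Betweenness} (\textsc{Max NBTW}) it forbids this.

A random arrangement satisfies, on average, a fraction $1/2$, $1/3$, and $2/3$
of the constraints of these three problems. An OCSP is \emph{approximation
resistant} if beating the random arrangement by any constant is $\NP$-hard.
Khot's Unique Games Conjecture~\cite{Kho02} implies that every OCSP is
approximation resistant~\cite{GMR08,CGM09,GHMRC11}. The early unconditional
bounds were much weaker: $65/66+\eps$ for \textsc{MAS}~\cite{New01} and
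$47/48+\eps$ for \textsc{Max BTW}~\cite{CS98}. Austrin, Manokaran, and
Wenner~\cite{AMW15} improved both, and were the first to prove approximation
resistance of an OCSP unconditionally.

Better constants have since come from much deeper starting points. Bhangale and
Khot~\cite{BK22} obtained $2/3+\eps$ for \textsc{MAS} from the 2-to-2 Games
Theorem. A recent preprint~\cite{Ope26} presents a proof of the Unique Games
Conjecture itself, which together with~\cite{GHMRC11} gives the optimal factor
for every OCSP. As far as we know, the argument of~\cite{AMW15} has remained the
simplest route to the four theorems below. It starts from ordinary
\textsc{Label Cover}, and relies on an invariance-type theorem of
Wenner~\cite{Wen13} together with influence and hypercontractivity estimates
from~\cite{Mos10,Wol07}. We show that elementary Fourier analysis is enough.

\subsection{Results}

We reprove the four main theorems of~\cite{AMW15}, summarized in
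Table~\ref{tab:results}. The contribution is the proof; no constant is improved.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
Problem & Random ordering & Completeness & Soundness & Proof\\ \hline
\textsc{MAS} & $1/2$ & $15/18-\eps$ & $14/18+\eps$ & Section~\ref{sec:mas}\\
\textsc{Max BTW} & $1/3$ & $1-\eps$ & $1/2+\eps$ & Section~\ref{sec:btw}\\
\textsc{Max NBTW} & $2/3$ & $1-\eps$ & $2/3+\eps$ & Section~\ref{sec:nbtw}\\
\textsc{Max $2t$-SO} & $1/t!$ & $1-\eps$ & $1/t!+\eps$ & Section~\ref{sec:so}
\end{tabular}
\caption{The gaps of~\cite{AMW15}, all of which are reproved here.}
\label{tab:results}
\end{table}

Say that a problem is \emph{$(c,s)$-hard} if telling instances of value at
least $c$ from instances of value at most $s$ is $\NP$-hard. Each statement
below holds for every sufficiently small $\eps>0$.

\begin{theorem}\label{thm:mas}
\textsc{MAS} is $(15/18-\eps,\ 14/18+\eps)$-hard.
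\end{theorem}

\begin{theorem}\label{thm:btw}
\textsc{Max BTW} is $(1-\eps,\ 1/2+\eps)$-hard.
\end{theorem}

\begin{theorem}\label{thm:nbtw}
\textsc{Max NBTW} is $(1-\eps,\ 2/3+\eps)$-hard, and so is approximation
resistant.
\end{theorem}

The last theorem concerns $m$-OCSP, where every constraint on at most $m$
variables is allowed. It uses the \emph{Same Order} constraint $\SO$
of~\cite{AMW15}, which asks two lists of $t$ variables to have the same relative
order.

\begin{theorem}\label{thm:so}
For every $t\ge2$, \textsc{Max $2t$-SO} is $(1-\eps,\ 1/t!+\eps)$-hard, and so
is approximation resistant. Hence $m$-OCSP is
$(1-\eps,\ 1/\lfloor m/2\rfloor!+\eps)$-hard for every $m\ge4$.
\end{theorem}

For $m=2,3$ the last soundness bound exceeds one and asserts nothing.

\subsection{Proof Overview}

One test serves all the problems. For a \textsc{Label Cover} edge with
projection $\pi$, choose a random string $w$ in the long code of the large side
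and a random string $x$ in the long code of the small side, and put
\[
z=w+x\circ\pi+\text{noise}.
\]
The entries of $x$ are small nonzero integers and the modulus is large. In a
typical coordinate, $x$ therefore says in which direction, and how far, $z$ lies
from $w$. This gives completeness.

For soundness we \emph{fix $w$}. The event that $w$ lies between $x$ and $z$ is
then a union of two rectangles, where a rectangle is an event of the form ``$x$
lies in one interval of the ordering and $z$ lies in another.'' For Same Order
we draw $t$ pairs $(x,z)$ with a common $w$. Given $w$ these pairs are
independent, and in any one of them the constraint is a union of at most $t$
rectangles. It therefore suffices to show that, for a typical $w$, the strings
$x$ and $z$ look independent on every rectangle. A symmetry that exchanges $w$
and $z$ then gives both the $1/2$ for \textsc{Max BTW} and the $2/3$ for
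\textsc{Max NBTW}.

For a rectangle chosen in advance, this near-independence follows from
Parseval's identity in the variable $w$. Our rectangles depend on $w$, so we
round their endpoints to a fixed grid of quantiles. The rounding is harmless
because the noise prevents $z$ from concentrating between two consecutive grid
points.

Several ingredients come from earlier work. The test is a small variation on
the Same Order test of~\cite{AMW15}, in which $w$ is an unqueried shift. From
that paper we also take the plan of decoupling the two long codes, the mixing of
different non-betweenness constraints, the \textsc{MAS} gadget, and bucketing by
hypercontractivity, which has a precursor in~\cite{GMR08,GHMRC11}. The Fourier
calculation and the decoding follow H{\aa}stad~\cite{Has01}. That rectangles
control order patterns is familiar from quasirandom
permutations~\cite{Coo04}. What we add is the conditioning on $w$, which
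replaces a statement about products of $m$ functions by a single covariance
bound. This removes the invariance theorem, the Efron--Stein decompositions, the
influences, and the analysis of bucketed payoffs and overlapping buckets.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and one inequality.
Section~\ref{sec:general} describes the test and states its decoupling property.
Section~\ref{sec:apps} deduces the four theorems, and
Section~\ref{sec:analysis} proves the decoupling property.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordering Constraint Satisfaction Problems}

As in~\cite{AMW15}, instances are weighted. An instance $\inst$ is a finite set
of variables with a probability distribution on constraints. An \emph{ordering}
$\ord$ is an injective map from the variables to $\R$. Its value is the
probability that it satisfies a random constraint, and $\val(\inst)$ is the
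largest value of an ordering. We use the following constraints:
\begin{itemize}
\item an arc $a\to b$ of \textsc{MAS} holds if $a$ precedes $b$;
\item $\BTW(a,b,c)$ holds if $c$ lies between $a$ and $b$;
\item $\NBTW(a,b,c)$ holds if $c$ precedes both $a$ and $b$, or follows both;
\item $\SO(a_1,\dots,a_t,b_1,\dots,b_t)$ holds if, for all $j\ne k$, $a_j$
precedes $a_k$ exactly when $b_j$ precedes $b_k$.
\end{itemize}
It is convenient to allow constraints in which a variable is repeated, and to
declare them never satisfied. If they have total weight $r<1$, then deleting
them multiplies the value of every ordering by $1/(1-r)$. In our instances $r$
will be arbitrarily small.

\subsection{Label Cover and Inapproximability}

A \textsc{Label Cover} instance $\lc$ consists of a bipartite graph
$(U\cup V,E)$, label sets $L$ and $R$, and a map $\pi_e\colon R\to L$ for each
edge $e$. A labeling $\lambda$ gives labels in $L$ to $U$ and labels in $R$ to
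$V$. It satisfies $e=(u,v)$ if $\pi_e(\lambda(v))=\lambda(u)$. The largest
fraction of edges satisfied by a labeling is $\val(\lc)$.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
For every $\delta>0$ there are finite sets $L$ and $R$ such that \textsc{Label
Cover} with these label sets is $(1,\delta)$-hard.
\end{theorem}

\subsection{Fourier Analysis and Noise}

Functions on $\Z_Q^R$ are given the uniform measure. For $\beta\in\Z_Q^R$, let
$\chi_\beta(y)=\exp(2\pi\mathrm{i}\langle\beta,y\rangle/Q)$, and let $|\beta|$
be the size of $\supp\beta=\{i:\beta_i\ne0\}$. Every function has an expansion
$G=\sum_\beta\widehat G(\beta)\chi_\beta$, and
$\E|G|^2=\sum_\beta|\widehat G(\beta)|^2$ by Parseval's identity. If $G$ depends
only on the coordinates in $J$, then $\widehat G(\beta)=0$ unless
$\supp\beta\subseteq J$.

A \emph{$\gamma$-noise vector} $\nu\in\Z_Q^R$ has independent coordinates, each
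set to $0$ with probability $1-\gamma$ and drawn uniformly from $\Z_Q$
otherwise. Thus $\E\chi_\beta(\nu)=(1-\gamma)^{|\beta|}$.

We need a weak form of the classical hypercontractive
inequality~\cite{Bon70,AG76}. Any exponent above $1/2$ will do, so a few lines
prove it. The induction is the standard one; see~\cite[Chapters 9--10]{OD14}.

\begin{lemma}\label{lem:hc}
Let $Q\ge2$, $0<\gamma<1$, and $\theta=\frac12+\frac{\gamma}{16Q}$. Let
$y\in\Z_Q^R$ be uniform and let $\nu$ be an independent $\gamma$-noise vector.
Then for all $a,b\colon\Z_Q^R\to[0,\infty)$,
\[
\E\big[a(y)^\theta\,b(y+\nu)^\theta\big]\le(\E a)^\theta(\E b)^\theta .
\]
\end{lemma}

\begin{proof}
The function $h(s)=(1-\gamma)s^{2\theta}+\gamma s^\theta$ is concave on $[0,Q]$,
because
\[
h''(s)=\theta s^{\theta-2}\big(2(1-\gamma)(2\theta-1)s^\theta-\gamma(1-\theta)\big)
\]
and $2(2\theta-1)s^\theta\le\gamma/4\le\gamma(1-\theta)$.

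Suppose $|R|=1$. We may assume $\E a=\E b=1$. Then $a,b\le Q$, and
$\E[a^\theta],\E[b^\theta]\le1$ by Jensen's inequality. Use
$st\le(s^2+t^2)/2$ in the first term below, and $st\le(s+t)/2$ for
$s,t\in[0,1]$ in the second:
\[
\E\big[a(y)^\theta b(y+\nu)^\theta\big]
=(1-\gamma)\E[a^\theta b^\theta]+\gamma\E[a^\theta]\E[b^\theta]
\le\frac{\E h(a)+\E h(b)}2\le h(1)=1 .
\]
For larger $R$, condition on $y_1$ and $\nu_1$. By induction, the conditional
expectation is at most $\bar a(y_1)^\theta\,\bar b(y_1+\nu_1)^\theta$, where
$\bar a$ and $\bar b$ are the averages over the remaining coordinates. Now apply
the case $|R|=1$ to $\bar a$ and $\bar b$.
\end{proof}

\section{A General Decoupling Result}\label{sec:general}

Fix an integer $q\ge3$ and set
\[
A=\{\pm1,\dots,\pm q\},\qquad Q=q^2,\qquad\gamma=1/q .
\]
The elements of $A$ are distinct modulo $Q$. When we compare elements of $\Z_Q$,
we represent them by $0,\dots,Q-1$.

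\subsection{Dictatorship Test}

\begin{procedure}[Test distribution]
Given $\pi\colon R\to L$ and $w\in\Z_Q^R$, choose $x\in A^L$ uniformly, choose
an independent $\gamma$-noise vector $\nu\in\Z_Q^R$, and output $(x,z)$, where
\[
z=w+x\circ\pi+\nu\in\Z_Q^R,\qquad (x\circ\pi)_i=x_{\pi(i)} .
\]
\end{procedure}

\begin{lemma}\label{lem:nowrap}
Fix $i\in R$ and let $w$ be uniform. With probability at least $1-3/q$, the
equation $z_i=w_i+x_{\pi(i)}$ holds over the integers.
\end{lemma}

\begin{proof}
It holds unless $\nu_i\ne0$, or $w_i<q$, or $w_i\ge Q-q$. Each of these events
has probability at most $1/q$.
\end{proof}

\subsection{Reduction from Label Cover}

Let $\lc$ be a \textsc{Label Cover} instance. Each $u\in U$ receives a
\emph{table} of variables $\{u\}\times A^L$, and each $v\in V$ receives a table
$\{v\}\times\Z_Q^R$. We write $f_u\colon A^L\to\R$ and $g_v\colon\Z_Q^R\to\R$
for the restrictions of an ordering to these tables.

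A \emph{seed} $\omega=(e,w)$ consists of a uniformly random edge $e=(u,v)$ and a
uniformly random $w\in\Z_Q^R$. A \emph{sample at $\omega$} is a pair $(x,z)$
drawn from the test distribution for $\pi_e$ and $w$. We regard $x$ as a
variable in the table of $u$, and $w$ and $z$ as variables in the table of $v$.
Probability for a fixed seed is denoted by $\Pr_\omega$.

Each of our constraints is formed from one seed and one or more independent
samples at that seed. For fixed $q$, $L$, and $R$, the instance can be written
down in polynomial time. Two given queries of a constraint coincide with
probability at most $1/(2q)$: once everything except the string $x$ of a sample
is fixed, each coordinate of its $x$ and of its $z$ is uniform on $2q$ values.
So constraints with a repeated variable have total weight $O(1/q)$.

An \emph{initial segment} of a table is the set of its first $s$ elements in the
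ordering, for some $s\ge0$. An \emph{interval} is the difference of two nested
initial segments. A \emph{rectangle} is the product of an interval of the table
of $u$ and an interval of the table of $v$.

\begin{definition}
For $S\subseteq A^L$ and $T\subseteq\Z_Q^R$, let
\[
\cov_\omega(S,T)=\Pr_\omega(x\in S,\ z\in T)-\Pr_\omega(x\in S)\Pr_\omega(z\in T).
\]
Given an ordering, let $\Delta_\omega$ be the maximum of $|\cov_\omega(S,T)|$
over initial segments $S$ of the table of $u$ and $T$ of the table of $v$. The
\emph{discrepancy} of the ordering is $\E_\omega\Delta_\omega$.
\end{definition}

Covariance is additive in each argument, so it is at most $4\Delta_\omega$ in
absolute value on a pair of intervals. Hence, if $K$ is a disjoint union of $k$
rectangles and $x'\in A^L$ is uniform and independent of everything else, then
\begin{equation}\label{eq:rect}
\big|\Pr_\omega\big((x,z)\in K\big)-\Pr_\omega\big((x',z)\in K\big)\big|
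\le4k\Delta_\omega .
\end{equation}
The set $K$ may depend on $\omega$. All our soundness bounds follow from
\eqref{eq:rect} and the next theorem, which is proved in
Section~\ref{sec:analysis}.

\begin{theorem}[Decoupling]\label{thm:decouple}
For every $q\ge3$ and $\eta>0$ there is $\delta>0$, independent of $L$ and $R$,
such that if $\val(\lc)\le\delta$, then every ordering has discrepancy at most
$\eta$.
\end{theorem}

\begin{remark}
We decouple $x$ but keep the joint law of $w$ and $z$, and this is necessary.
Adding a copy $i'$ of a label $i\in R$ does not change $\val(\lc)$. It makes
$z_i-z_{i'}=w_i-w_{i'}$ in the absence of noise, which an ordering can detect by
sorting on this difference. For the same reason, in the general decoupling
theorem of the arXiv version of~\cite{AMW15}, the decoupled test should be taken
to be the product of the two marginals of the original test. That theorem is an
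intermediate tool there, and we neither use nor reprove it.
\end{remark}

\section{Applications of the General Result}\label{sec:apps}

Given $\eps$ (and $t$, for Same Order), parameters are chosen in the following
order. Take $q$ large and $\eta$ small, take $\delta$ from
Theorem~\ref{thm:decouple}, and take the label sets from Theorem~\ref{thm:lc}.
In the completeness lemmas, $\lambda$ is a labeling that satisfies every edge,
and ties in the orderings defined from it are broken arbitrarily.

\subsection{Hardness of \textsc{Maximum Betweenness}}\label{sec:btw}

Draw a seed and one sample, obtaining three variables $x,w,z$. For a given
ordering, let $p_x$, $p_w$, and $p_z$ be the probabilities that the variable
named lies strictly between the other two. These events are disjoint, so
$p_x+p_w+p_z\le1$.

\begin{lemma}[Completeness]\label{lem:triple-c}
If $\val(\lc)=1$, then some ordering has $p_w\ge1-3/q$.
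\end{lemma}

\begin{proof}
Put $f_u(x)=-Qx_{\lambda(u)}$ and $g_v(y)=y_{\lambda(v)}$. By
Lemma~\ref{lem:nowrap}, $g_v(z)=g_v(w)+x_{\lambda(u)}$ with probability at least
$1-3/q$. In that case $f_u(x)<0\le g_v(w)<g_v(z)$ if $x_{\lambda(u)}>0$, and
$g_v(z)<g_v(w)<Q\le f_u(x)$ if $x_{\lambda(u)}<0$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:triple-s}
If $\val(\lc)\le\delta$, then every ordering has $|p_w-p_z|\le16\eta$.
\end{lemma}

\begin{proof}
Let $p$ be the probability that $w$ lies between $x'$ and $z$, where $x'$ is an
independent uniform element of the table of $u$. For a fixed seed, the event
that $w$ lies between $x$ and $z$ is the disjoint union of the two rectangles
\[
\{f_u(x)<g_v(w),\ g_v(z)>g_v(w)\}
\quad\text{and}\quad
\{f_u(x)>g_v(w),\ g_v(z)<g_v(w)\}.
\]
Averaging \eqref{eq:rect} over the seed and using Theorem~\ref{thm:decouple}
gives $|p_w-p|\le8\eta$.

Next, for each edge the triples $(x,w,z)$ and $(-x,z,w)$ have the same law.
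Indeed, $z$ is uniform and independent of $(x,\nu)$, we have
$w=z+(-x)\circ\pi_e+(-\nu)$, and $(-x,-\nu)$ has the same law as $(x,\nu)$. So
$p_z$ is the probability that $w$ lies between $-x$ and $z$. This is the
quantity $p_w$ for the ordering in which every $f_u(x)$ is replaced by
$f_u(-x)$. The replacement does not change $p$, because $-x'$ is uniform.
Applying the first paragraph to the new ordering gives $|p_z-p|\le8\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:btw}]
Output the constraint $\BTW(x,z,w)$. The value of an ordering is $p_w$. If
$\val(\lc)=1$, it can be made at least $1-3/q$. If $\val(\lc)\le\delta$, then
$2p_w\le p_w+p_z+16\eta\le1+16\eta$.
\end{proof}

\subsection{Hardness of \textsc{Maximum Non-Betweenness}}\label{sec:nbtw}

The same triples and the same two lemmas suffice.

\begin{proof}[Proof of Theorem~\ref{thm:nbtw}]
Output $\NBTW(x,w,z)$ with probability $2/3$ and $\NBTW(w,z,x)$ with probability
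$1/3$. The value of an ordering is
\[
\tfrac23(p_x+p_w)+\tfrac13(p_w+p_z)
=\tfrac23(p_x+p_w+p_z)+\tfrac13(p_w-p_z).
\]
The left side is at least $p_w$, so Lemma~\ref{lem:triple-c} gives completeness
$1-3/q$. By Lemma~\ref{lem:triple-s}, the right side is at most $2/3+16\eta/3$
when $\val(\lc)\le\delta$.
\end{proof}

\subsection{Hardness of \textsc{Maximum Acyclic Subgraph}}\label{sec:mas}

This step is the gadget reduction of~\cite{AMW15}, which we include with its
proof.

\begin{proof}[Proof of Theorem~\ref{thm:mas}]
Let $\inst$ be a \textsc{Max NBTW} instance without repeated variables. For each
constraint $\NBTW(x,y,z)$, create two new vertices $a,b$ and the arcs
\[
x\to a,\quad y\to a,\quad a\to z,\qquad z\to b,\quad b\to x,\quad b\to y,
\]
each carrying a sixth of the weight of the constraint. Fix an ordering of the
original variables. Placing $a$ last satisfies two of its arcs, and all three
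can be satisfied exactly when $z$ follows both $x$ and $y$. Placing $b$ first
satisfies two of its arcs, and all three can be satisfied exactly when $z$
precedes both $x$ and $y$. So the best placement satisfies five arcs if the
constraint holds and four if it does not. The new instance therefore has value
$(4+\val(\inst))/6$, and Theorem~\ref{thm:nbtw} finishes the proof.
\end{proof}

\subsection{Hardness of \textsc{Maximum $2t$-Same Order}}\label{sec:so}

Draw a seed and $t$ independent samples $(x^1,z^1),\dots,(x^t,z^t)$ at that
seed, and output the constraint $\SO(x^1,\dots,x^t,z^1,\dots,z^t)$. Call the
resulting instance $\inst$.

\begin{lemma}[Completeness]\label{lem:so-c}
If $\val(\lc)=1$, then $\val(\inst)\ge1-(3t+t^2)/q$.
\end{lemma}

\begin{proof}
Put $f_u(x)=x_{\lambda(u)}$ and $g_v(y)=y_{\lambda(v)}$. By
Lemma~\ref{lem:nowrap}, $g_v(z^j)=g_v(w)+f_u(x^j)$ for all $j$, except with
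probability at most $3t/q$. The numbers $f_u(x^j)$ are distinct except with
probability at most $t^2/q$. When both events occur, the constraint holds.
\end{proof}

\begin{lemma}[Soundness]\label{lem:so-s}
If $\val(\lc)\le\delta$, then $\val(\inst)\le1/t!+4t^2\eta$.
\end{lemma}

\begin{proof}
Fix an ordering and a seed $\omega$, so that the $t$ pairs are independent.
Replace $x^1,\dots,x^t$, one at a time, by fresh uniform strings, leaving the
$z^j$ unchanged. At step $j$, condition on the other $t-1$ pairs. If they
contain a repeated variable or are not in matching order, the constraint fails
both before and after the replacement. Otherwise they cut each of the two tables
into $t$ gaps, and the constraint holds exactly when $x^j$ and $z^j$ fall in
gaps of the same rank. This is a disjoint union of $t$ rectangles, so by
\eqref{eq:rect} the step changes the acceptance probability by at most
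$4t\Delta_\omega$.

After the last step the $x^j$ are independent and identically distributed, and
they are independent of the $z^j$. They take each of the $t!$ strict orders with
the same probability, so the constraint holds with probability at most $1/t!$.
The original acceptance probability at $\omega$ is thus at most
$1/t!+4t^2\Delta_\omega$. Average over $\omega$ and apply
Theorem~\ref{thm:decouple}.
\end{proof}

Lemmas~\ref{lem:so-c} and~\ref{lem:so-s} prove Theorem~\ref{thm:so}. For
$m$-OCSP, take $t=\lfloor m/2\rfloor$.

\section{Analysis of the Reduction}\label{sec:analysis}

It remains to prove Theorem~\ref{thm:decouple}. Fix an ordering. We first
replace the maximum over all initial segments by a sum over a bounded number of
them. We then bound each term by Parseval's identity and a decoding argument.

\subsection{Bucketing}

Let $N$ be a positive integer. In a table with $n$ elements, mark the elements
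in positions $\lceil kn/N\rceil$ of the ordering, for $k=1,\dots,N$. The
unmarked elements form at most $N$ runs, which we call \emph{buckets}. Each
bucket has density at most $1/N$ in its table. Let $S_u^k$ and $T_v^k$ be the
initial segments of the tables of $u$ and $v$ that end at the $k$th mark. These
sets depend on the vertex and the ordering, but not on any edge.

\begin{lemma}\label{lem:bucket}
With $c=\gamma/(16Q)$,
\[
\E_\omega\Delta_\omega\le
\sum_{k,l=1}^N\E_\omega\big|\cov_\omega(S_u^k,T_v^l)\big|+2N^{-c}.
\]
\end{lemma}

\begin{proof}
Any initial segments $S$ and $T$ split as disjoint unions $S=S_0\cup S_1$ and
$T=T_0\cup T_1$, where $S_0$ and $T_0$ are empty or end at a mark, and $S_1$ and
$T_1$ are empty or contained in a single bucket. We have
\[
\cov_\omega(S,T)=\cov_\omega(S_0,T_0)+\cov_\omega(S_1,T_0)+\cov_\omega(S,T_1).
\]
The covariance of two events is at most the probability of either one in
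absolute value, and $x$ is uniform for every seed. Hence
\[
\Delta_\omega\le\sum_{k,l}\big|\cov_\omega(S_u^k,T_v^l)\big|
+\frac1N+\max_B\Pr_\omega(z\in B),
\]
where $B$ ranges over the buckets of $v$, and an empty maximum is zero. Since
$1/N\le N^{-c}$, it suffices to show that the last term has mean at most
$N^{-c}$.

Fix the edge and a bucket $B$. Let $(x,z)$ and $(x',z')$ be independent samples
at the same seed, with noise vectors $\nu$ and $\nu'$. Condition on $x,x',\nu$,
but not on $w$. Then $z$ is uniform and $z'=z+\nu'+d$, where
$d=(x'-x)\circ\pi_e-\nu$ is fixed. Lemma~\ref{lem:hc}, applied to the indicators
of $B$ and $B-d$ with $\theta=1/2+c$, gives
\[
\E_w\big[\Pr_\omega(z\in B)^2\big]=\Pr(z\in B,\ z'\in B)\le N^{-1-2c}.
\]
There are at most $N$ buckets, so
\[
\E_w\Big[\max_B\Pr_\omega(z\in B)\Big]
\le\Big(\sum_B\E_w\big[\Pr_\omega(z\in B)^2\big]\Big)^{1/2}\le N^{-c}.
\qedhere
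\]
\end{proof}

\subsection{Soundness of the Dictatorship Test}

To take Fourier transforms of functions on $A^L$, identify $A$ with $\Z_{2q}$ by
any bijection. For $\alpha\in\Z_{2q}^L$ and $\beta\in\Z_Q^R$, write
$\alpha\preceq_\pi\beta$ if
$\emptyset\ne\supp\alpha\subseteq\pi(\supp\beta)$.

\begin{lemma}\label{lem:fourier}
Fix an edge with projection $\pi$. Let $F$ and $G$ be the indicators of sets
$S\subseteq A^L$ and $T\subseteq\Z_Q^R$. Then
\[
\E_w\big[\cov_\omega(S,T)^2\big]\le
q\sum_{\alpha\preceq_\pi\beta}
\frac{|\widehat F(\alpha)|^2\,|\widehat G(\beta)|^2}{|\beta|}.
\]
\end{lemma}

\begin{proof}
Put $c_\beta=\E_x[(F(x)-\E F)\,\chi_\beta(x\circ\pi)]$. Expanding $G$ gives
\[
\cov_\omega(S,T)=\E_{x,\nu}\big[(F(x)-\E F)\,G(w+x\circ\pi+\nu)\big]
=\sum_\beta\widehat G(\beta)(1-\gamma)^{|\beta|}c_\beta\,\chi_\beta(w).
\]
This is a Fourier expansion in $w$, so Parseval's identity yields
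\[
\E_w\big[\cov_\omega(S,T)^2\big]
=\sum_\beta|\widehat G(\beta)|^2(1-\gamma)^{2|\beta|}|c_\beta|^2 .
\]
The function $x\mapsto\chi_\beta(x\circ\pi)$ has modulus one and depends only on
the coordinates in $\pi(\supp\beta)$. Therefore only the coefficients
$\widehat F(\alpha)$ with $\alpha\preceq_\pi\beta$ contribute to $c_\beta$, and
Cauchy--Schwarz gives
$|c_\beta|^2\le\sum_{\alpha:\,\alpha\preceq_\pi\beta}|\widehat F(\alpha)|^2$.
Finally, $c_0=0$, and for $\beta\ne0$ we have
$(1-\gamma)^{2|\beta|}\le1/(\gamma|\beta|)=q/|\beta|$.
\end{proof}

\subsection{Soundness of the Reduction}

\begin{lemma}\label{lem:decode}
For any sets $S_u\subseteq A^L$ $(u\in U)$ and $T_v\subseteq\Z_Q^R$ $(v\in V)$,
\[
\E_\omega\big[\cov_\omega(S_u,T_v)^2\big]\le q\val(\lc).
\]
\end{lemma}

\begin{proof}
Let $F_u$ and $G_v$ be the indicators of these sets. Label the vertices
independently, as follows. Vertex $u$ picks $\alpha\ne0$ with probability
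$|\widehat F_u(\alpha)|^2$ and takes a uniform element of $\supp\alpha$. Vertex
$v$ picks $\beta\ne0$ with probability $|\widehat G_v(\beta)|^2$ and takes a
uniform element of $\supp\beta$. By Parseval's identity the probabilities at
each vertex sum to at most one. With the remaining probability the vertex takes
an arbitrary label.

If $\alpha\preceq_{\pi_e}\beta$, then the label of $u$ has a preimage in
$\supp\beta$, which $v$ chooses with probability at least $1/|\beta|$. So the
sum in Lemma~\ref{lem:fourier} is at most the probability that $e$ is satisfied.
The average of this probability over the edges is at most $\val(\lc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}]
For each pair $(k,l)$, apply Lemma~\ref{lem:decode} to the sets $S_u^k$ and
$T_v^l$. By Cauchy--Schwarz and Lemma~\ref{lem:bucket},
\[
\E_\omega\Delta_\omega\le N^2\sqrt{q\val(\lc)}+2N^{-c},
\qquad c=\frac1{16q^3}.
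\]
Choose $N$ with $2N^{-c}\le\eta/2$, and then $\delta=\eta^2/(4qN^4)$. Both
depend only on $q$ and $\eta$.
\end{proof}

\section*{Conclusion}

The four theorems of~\cite{AMW15} follow from one test and one estimate: given
$w$, no rectangle detects the dependence between $x$ and $z$ unless the
\textsc{Label Cover} instance has a good labeling. The argument stops at $1/2$
for \textsc{Max BTW} because it compares only $p_w$ with $p_z$ and does not
control $p_x$. It also loses perfect completeness, through both the noise and
the wrap-around modulo $Q$. It would be interesting to find an equally short
reduction from \textsc{Label Cover} that reaches $1/3$, or one that shows the
factor $1/2$ of Chor and Sudan~\cite{CS98} to be optimal on satisfiable
instances.

\end{document}
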